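\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Unique continuation from Heisenberg's inequality]
{Unique continuation for Schr\"odinger equations from Heisenberg's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note is about the linear Schr\"odinger equation
\begin{equation}\label{lin}
i\p_tu+\Delta u=Vu,\qquad (x,t)\in\R^n\times[0,1],
\end{equation}
and its nonlinear counterpart
\begin{equation}\label{nls}
i\p_tu+\Delta u+F(u,\overline u)=0,\qquad (x,t)\in\R^n\times[0,1].
\end{equation}
We give a short, self-contained proof that a nonzero solution of \eqref{lin}, or a nonzero difference of two solutions of \eqref{nls}, cannot decay very fast at both $t=0$ and $t=1$.

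For $V=0$ this is a form of Hardy's uncertainty principle \cite{Ha}, and short proofs by complex analysis are available; see \cite{FM}. For nonlinear equations and time-dependent potentials, the first two-time results assumed vanishing on a half-line \cite{Zh}, outside a cone \cite{KPV}, or on a half-space \cite{IK}. Escauriaza, Kenig, Ponce and Vega replaced vanishing by decay. Their main theorem \cite[Theorem 1.1]{EKPV1} says that a solution $u\in C([0,1]:H^2(\R^n))$ of \eqref{lin} is zero provided that
\begin{equation}\label{old}
\begin{gathered}
V\in L^\infty,\qquad \nabla_xV\in L^1_tL^\infty_x,\qquad
\lim_{r\to\infty}\|V\|_{L^1_tL^\infty_x\{|x|>r\}}=0,\\
u(0),\,u(1)\in H^1(e^{a|x|^\alpha}dx)\quad\text{for some }a>0,\ \alpha>2.
\end{gathered}
\end{equation}

Their proof starts from the exponential decay estimate of \cite{KPV}, which depends on bounds for pseudo-differential and singular integral operators. That estimate is extended to superlinear exponents, for both $u$ and $\nabla u$, and is then compared with a lower bound on annuli coming from a Carleman inequality. The same authors later treated $L^2$ solutions with $u(0),u(1)\in L^2(e^{\gamma|x|^2}dx)$. They reached $\gamma>1$ with another Carleman inequality \cite{EKPV2}, and the sharp range $\gamma>1/2$ by iterating convexity estimates for moving Gaussian weights \cite{EKPV3}. A half-space version is in \cite[Section 5]{EKPV4}. The proofs in \cite{EKPV2} and \cite{EKPV3} also have to establish Gaussian decay of $u$ and $\nabla u$ at intermediate times.

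The proof below uses only the weights $e^{\lambda x_1}$. It needs no Carleman inequality and no commutator estimate, and it quotes no result from the papers above. We state the theorems under the hypotheses that the proof actually uses, writing $x_1^+=\max\{x_1,0\}$.

\begin{theorem}\label{T1}
Let $u\in C([0,1]:L^2(\R^n))$ solve \eqref{lin}, where the potential $V:\R^n\times[0,1]\to\C$ is bounded and
\begin{equation}\label{V}
\lim_{r\to\infty}\int_0^1\|V(t)\|_{L^\infty(\{x_1>r\})}\,dt=0 .
\end{equation}
If, for some $\gamma>\pi/4$,
\begin{equation}\label{decay}
\int_{\R^n}\big(|u(x,0)|^2+|u(x,1)|^2\big)\,e^{\gamma(x_1^+)^2}dx<\infty,
\end{equation}
then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $u_1,u_2\in C([0,1]:H^k(\R^n))$, $k>n/2$, solve \eqref{nls}, where $F:\C^2\to\C$ is $C^1$ and $F(0)=\p_uF(0)=\p_{\overline u}F(0)=0$. If $u=u_1-u_2$ satisfies \eqref{decay} for some $\gamma>\pi/4$, then $u_1\equiv u_2$.
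\end{theorem}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^n)$, and set $D=-i\p_{x_1}$ and $\widehat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. Equations are understood in the sense of distributions. For $u\in C([0,1]:L^2)$ and $V$ bounded, \eqref{lin} is equivalent to Duhamel's formula
\begin{equation}\label{duh}
u(t)=e^{i(t-\tau)\Delta}u(\tau)-i\int_\tau^te^{i(t-s)\Delta}(Vu)(s)\,ds,\qquad t,\tau\in[0,1].
\end{equation}

\medskip
\noindent\underline{Remarks}

\smallskip
a) The conditions \eqref{old} imply \eqref{V}, and they imply \eqref{decay} for every $\gamma$. So Theorem \ref{T1} contains \cite[Theorem 1.1]{EKPV1}, and likewise Theorem \ref{T2} contains \cite[Theorem 1.2]{EKPV1}. The case of $\alpha=2$ and large $a$, noted in Remark a) of that paper, is included. We do not recover the sharp constant $1/2$ of \cite{EKPV3}.

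b) Here is the idea. Let $h(\lambda,t)=\log\|e^{\lambda x_1}u(t)\|^2$. Then $\p_\lambda^2h$ is $4$ times the variance of the position $x_1$ in the state $e^{\lambda x_1}u(t)$. When $V=0$, $\p_t^2h$ is $16\lambda^2$ times the variance of the momentum $D$ in the same state. Heisenberg's inequality therefore reads
\[
\p_t^2h\cdot\p_\lambda^2h\ge4\lambda^2 ,
\]
and this prevents $h(\lambda,0)$ and $h(\lambda,1)$ from both being $o(\lambda^2)$ as $\lambda\to\infty$. A bounded potential costs only a factor $2$ and a bounded correction to $h$.

c) The argument requires no upper bound for $h$ at intermediate times, only that $h$ be finite. To prove this we solve forward in time for one sign of the frequency and backward for the other, and treat the tail of $V$ as a small perturbation. Both ideas come from \cite{KPV}; see also \cite[Section 1]{EKPV4}, and \cite{DMP}, where the splitting is used to construct decaying solutions. Our change is to split with an entire function. One operator is then bounded both with and without the weight, and a Neumann series takes the place of the commutator estimates.

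d) The differentiation of $h$ in $t$ is the classical logarithmic convexity computation \cite{AN}, in the form of \cite[Lemma 2]{EKPV2}. There the gain comes from a positive commutator, and the variance term is discarded by the Cauchy--Schwarz inequality. (Heisenberg's inequality appears in that paper for a different purpose, a gradient bound.) For our weights the commutator vanishes. We keep the variance term and compare it with $\p_\lambda^2h$, a step we have not seen elsewhere.

\medskip
Section 2 shows that $h$ is finite, and Section 3 proves the lower bound for its second derivatives. The two theorems are deduced in Section 4.

\section{Weighted estimates}

For $\lambda>0$ let $X_\lambda=L^2((1+e^{2\lambda x_1})dx)$. The entire function
\[
p(\zeta)=\frac1{\sqrt\pi}\int_0^\infty e^{-(\zeta+s)^2}ds
\]
satisfies $p(y)+p(-y)=1$ and $|p(y+i\mu)|\le e^{\mu^2}p(y)$ for real $y,\mu$. Thus the Fourier multipliers $P_-=p(D)$ and $P_+=p(-D)$ are contractions of $L^2$, and $P_-+P_+=I$.

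\begin{lemma}\label{mult}
For $0\le t\le1$, the operators $e^{it\Delta}P_-$ and $e^{-it\Delta}P_+$ have norm at most $e^{2\lambda^2}$ on $X_\lambda$.
\end{lemma}

\begin{proof}
Let $T$ be either operator. Its symbol $M(\xi)=e^{\mp it\,\xi\cdot\xi}\,p(\pm\xi_1)$ is entire. For $\xi\in\R^n$ and $\mu\ge0$, with $y=\pm\xi_1$, we have
\[
|M(\xi+i\mu e_1)|\le\frac{e^{\mu^2+2t\mu y}}{\sqrt\pi}\int_y^\infty e^{-s^2}ds
\le\frac{e^{\mu^2}}{\sqrt\pi}\int_{\R}e^{2t\mu s-s^2}ds\le e^{2\mu^2}.
\]
If $f\in C_0^\infty(\R^n)$, then $\widehat f$ is entire and $\widehat f(\xi+i\mu e_1)$ decreases rapidly in $\xi$, uniformly for $0\le\mu\le\lambda$. By Cauchy's theorem we may replace $\xi$ by $\xi+i\lambda e_1$ in the Fourier integral for $Tf$, which gives
\[
(e^{\lambda x_1}Tf)^\wedge(\xi)=M(\xi+i\lambda e_1)\,(e^{\lambda x_1}f)^\wedge(\xi).
\]
Hence $\|e^{\lambda x_1}Tf\|\le e^{2\lambda^2}\|e^{\lambda x_1}f\|$. Since also $\|Tf\|\le\|f\|$, the lemma follows from the density of $C_0^\infty$ in $X_\lambda$.
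\end{proof}

\begin{corollary}\label{finite}
Under the hypotheses of Theorem \ref{T1}, $u\in C([0,1]:X_\lambda)$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
Apply $P_-$ to \eqref{duh} with $\tau=0$, apply $P_+$ to \eqref{duh} with $\tau=1$, and add. The result is $u=g+K(Vu)$, where
\begin{align*}
g(t)&=e^{it\Delta}P_-u(0)+e^{i(t-1)\Delta}P_+u(1),\\
Kf(t)&=-i\int_0^te^{i(t-s)\Delta}P_-f(s)\,ds+i\int_t^1e^{i(t-s)\Delta}P_+f(s)\,ds .
\end{align*}
Fix $\lambda$. By \eqref{decay}, $u(0)$ and $u(1)$ lie in $X_\lambda$. Lemma \ref{mult} shows that $g\in L^\infty_tX_\lambda$, and that $K:L^1_tY\to L^\infty_tY$ has norm at most $e^{2\lambda^2}$ for $Y=X_\lambda$. The same bound is clear for $Y=L^2$.

Using \eqref{V}, choose $r$ so large that $W=V\mathbf 1_{\{x_1>r\}}$ satisfies
\[
e^{2\lambda^2}\|W\|_{L^1_tL^\infty_x}\le\tfrac12 .
\]
Then $Af=K(Wf)$ defines an operator of norm at most $1/2$ on both $L^\infty_tL^2$ and $L^\infty_tX_\lambda$. The function $(V-W)u$ vanishes for $x_1>r$, so it lies in $L^\infty_tX_\lambda$. Therefore
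\[
z:=u-Au=g+K\big((V-W)u\big)\in L^\infty_tX_\lambda .
\]
Since $u\in L^\infty_tL^2$, we have $u=\sum_{j\ge0}A^jz$ in that space. The series also converges in $L^\infty_tX_\lambda$, so $u\in L^\infty_tX_\lambda$. By continuity in $L^2$ and Fatou's lemma, the bound for $\|u(t)\|_{X_\lambda}$ holds at every $t\in[0,1]$.

As $\lambda$ was arbitrary, continuity in $X_\lambda$ follows from the inequality $\|e^{\lambda x_1}f\|^2\le\|f\|\,\|e^{2\lambda x_1}f\|$ with $f=u(t)-u(s)$.
\end{proof}

\section{Lower bounds}

In this section $|V|\le L$, and $u\not\equiv0$ is a solution of \eqref{lin} that belongs to $C([0,1]:X_\lambda)$ for every $\lambda>0$. By \eqref{duh} and Gronwall's inequality, $u(t)\ne0$ for all $t$. Set
\[
v=e^{\lambda x_1}u,\qquad H=\|v(t)\|^2,\qquad h(\lambda,t)=\log H .
\]
For $\lambda$ in a compact subset of $(0,\Lambda)$, each function $|x_1|^je^{2\lambda x_1}$ is bounded by a multiple of $1+e^{2\Lambda x_1}$. So we may differentiate in $\lambda$ under the integral. The functions $h$, $\p_\lambda h$, $\p_\lambda^2h$ are continuous on $(0,\infty)\times[0,1]$, and
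\begin{equation}\label{pos}
\p_\lambda^2h=\frac{4\|(x_1-q)v\|^2}{H}>0,\qquad\text{where}\quad q=\frac{\langle x_1v,v\rangle}{H}.
\end{equation}

\begin{lemma}\label{key}
For each $\lambda>0$ there is $E\in C([0,1])$, with $|E|\le L^2+2L$, such that $h(\lambda,\cdot)+E\in W^{2,1}_{\rm loc}(0,1)$ and
\begin{equation}\label{MA}
\p_t^2(h+E)\ge\frac{8\lambda^2}{\p_\lambda^2h}\qquad\text{for a.e. }t\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
The equation for $v$ is
\[
\p_tv=i(\Delta+\lambda^2)v+2\lambda Dv-iVv,
\]
and $v,Vv\in L^2(\R^n\times[0,1])$. Taking the Fourier transform in $x$, we find for a.e.\ $\xi$ that $\widehat v(\xi,\cdot)\in H^1(0,1)$ and
\begin{equation}\label{ode}
\p_t|\widehat v|^2=4\lambda\xi_1|\widehat v|^2+2\im\big(\widehat{Vv}\;\overline{\widehat v}\,\big).
\end{equation}

This identity supplies the regularity we need. Multiply it by $\theta^2$, where $\theta=t(1-t)$, and integrate by parts in $t$ with $\xi$ fixed. The Cauchy--Schwarz inequality gives
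\[
2\lambda|\xi_1|\,\|\theta\widehat v\|_{L^2_t}\le\|\widehat v\|_{L^2_t}+\|\widehat{Vv}\|_{L^2_t}.
\]
Squaring and integrating in $\xi$, we get $\theta Dv\in L^2(\R^n\times[0,1])$.

We may therefore integrate \eqref{ode} in $\xi$ against $1$ and against $\xi_1$. It follows that $H$ and $J=\langle Dv,v\rangle$ belong to $W^{1,1}_{\rm loc}(0,1)$, with
\[
H'=4\lambda J+2\im\langle Vv,v\rangle,\qquad
J'=4\lambda\|Dv\|^2+2\im\langle Vv,Dv\rangle .
\]
Define the mean $m$ and the standard deviation $\sigma\ge0$ of the momentum by
\[
m=\frac JH,\qquad \sigma^2=\frac{\|(D-m)v\|^2}{H}=\frac{\|Dv\|^2}{H}-m^2 .
\]
Then
\[
m'=\frac{J'-mH'}{H}=4\lambda\sigma^2+\frac{2\im\langle Vv,(D-m)v\rangle}{H}\ge4\lambda\sigma^2-2L\sigma .
\]
The function
\[
E(t)=L^2t^2-\int_0^t\frac{2\im\langle Vv,v\rangle}{H}\,ds
\]
satisfies $|E|\le L^2+2L$ and $\p_t(h+E)=4\lambda m+2L^2t$. Hence
\begin{equation}\label{mom}
\begin{aligned}
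\p_t^2(h+E)&\ge16\lambda^2\sigma^2-8L\lambda\sigma+2L^2\\
&=8\lambda^2\sigma^2+2(2\lambda\sigma-L)^2\ge8\lambda^2\sigma^2 .
\end{aligned}
\end{equation}

Finally, fix a time at which $Dv\in L^2$ and put $f=e^{-imx_1}v$. An integration by parts gives Heisenberg's inequality,
\[
H=-2\re\langle(x_1-q)f,\p_{x_1}f\rangle\le2\,\|(x_1-q)v\|\,\|(D-m)v\| .
\]
By \eqref{pos}, this says that $\sigma^2\,\p_\lambda^2h\ge1$. Together with \eqref{mom} it proves \eqref{MA}.
\end{proof}

We now average in time against the probability measure $d\nu=\frac\pi2\sin(\pi t)\,dt$ on $[0,1]$.

\begin{corollary}\label{avg}
The function $G(\lambda)=\int h(\lambda,t)\,d\nu(t)$ is $C^2$ on $(0,\infty)$, with $G''>0$, and
\begin{equation}\label{G}
\frac{8\lambda^2}{\pi^2G''(\lambda)}+G(\lambda)\le\frac{h(\lambda,0)+h(\lambda,1)}2+2(L^2+2L).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{pos} and the continuity noted before it, $G$ is $C^2$ and $G''=\int\p_\lambda^2h\,d\nu>0$. Let $\psi=h(\lambda,\cdot)+E$. Integrating \eqref{MA} against $d\nu$, and integrating by parts twice, we obtain
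\[
\int\frac{8\lambda^2}{\p_\lambda^2h}\,d\nu\le\pi^2\Big(\frac{\psi(0)+\psi(1)}2-\int\psi\,d\nu\Big).
\]
To justify this at the endpoints, do it first on $[\delta,1-\delta]$ with $\sin\frac{\pi(t-\delta)}{1-2\delta}$ in place of $\sin(\pi t)$. Then let $\delta\to0$, using that $\psi$ and $1/\p_\lambda^2h$ are continuous on $[0,1]$.

By Jensen's inequality the left side is at least $8\lambda^2/G''(\lambda)$. The bound on $E$ now gives \eqref{G}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u\not\equiv0$. By Corollary \ref{finite}, the results of Section 3 apply. From \eqref{decay} and $2\lambda x_1\le\gamma(x_1^+)^2+\lambda^2/\gamma$ we see that $h(\lambda,0)$ and $h(\lambda,1)$ are at most $\lambda^2/\gamma$ plus a constant. So \eqref{G} yields
\begin{equation}\label{last}
\frac{8}{\pi^2G''(\lambda)}+\frac{G(\lambda)}{\lambda^2}\le\frac1\gamma+\frac C{\lambda^2},
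\end{equation}
with $C$ independent of $\lambda$.

Let $\kappa=\liminf_{\lambda\to\infty}G''(\lambda)\in[0,\infty]$. Two integrations show that $\liminf_{\lambda\to\infty}G(\lambda)/\lambda^2\ge\kappa/2$. Now let $\lambda\to\infty$ in \eqref{last} along a sequence on which $G''\to\kappa$. This rules out $\kappa=0$ and $\kappa=\infty$, and gives
\[
\frac1\gamma\ge\frac8{\pi^2\kappa}+\frac\kappa2\ge\frac4\pi ,
\]
contrary to the hypothesis $\gamma>\pi/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The difference $u=u_1-u_2$ solves \eqref{lin} with
\[
V=-\frac{F(u_1,\overline{u_1})-F(u_2,\overline{u_2})}{u_1-u_2}
\]
where $u_1\ne u_2$, and $V=0$ elsewhere. Let $\omega(s)$ be the Lipschitz constant of $z\mapsto F(z,\overline z)$ on the disc $|z|\le s$. Then $|V|\le\omega(|u_1|+|u_2|)$, and the hypotheses on $F$ give $\omega(s)\to0$ as $s\to0$.

Since $k>n/2$, Sobolev's embedding shows that $\{u_j(t):0\le t\le1\}$, $j=1,2$, are compact subsets of the space of continuous functions vanishing at infinity. So $u_1$ and $u_2$ are bounded and tend to $0$ as $|x|\to\infty$, uniformly in $t$. The same is then true of $V$. In particular \eqref{V} holds, and Theorem \ref{T1} gives $u\equiv0$.
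\end{proof}

\end{document}
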